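\documentclass[final]{aipproc}
\layoutstyle{6x9}

\begin{document}

\title{Determining the Flavor Asymmetry of the Polarized Sea to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

{address={}}

\begin{abstract}
Models of the polarized sea are usually compared through antiquark
distributions that depend on the scale and the factorization scheme. We show
that one cross ratio $\chi$ of isovector moments depends on neither. When the
sea arises by dressing valence quarks, $\chi$ is also independent of the valence
wave function, and it is the only such quantity. It can be measured in
charged-current scattering with no QCD correction at any order. Every chirally
symmetric dressing gives $\chi=1$. This fixes $\Delta\bar u-\Delta\bar d$ at all
$x$ and $Q^2$ from unpolarized and inclusive data, and gives
$\int(\Delta\bar u-\Delta\bar d)=g_A\int(\bar d-\bar u)=0.150\pm0.015$.
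The departure from this value is computed in a chiral quark model and is
expressed in QCD by a null-plane sum rule.
\end{abstract}

\maketitle

\section{Introduction}

Measurements of $W$ production now favor $\Delta\bar u>\Delta\bar d$,
\cite{STAR} and global fits of helicity distributions have reached
next-to-next-to-leading order (NNLO). \cite{Nocera} The mechanism that
polarizes the sea is still unknown. Ramsey \cite{Ramsey} observed that the
models differ most in their antiquark polarizations, and proposed a set of
experiments, analyzed in the parton model, to tell them apart. His null test
for models with $\Delta\bar q=0$ was the double spin asymmetry in $Z$
production.

A test of this kind cannot be exact. Gluon splitting feeds $\Delta\bar q$ at
first order in $\alpha_s$, and at second order evolution separates
$\Delta\bar u$ from $\Delta\bar d$. A model prediction therefore refers to a
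particular scale and scheme, which the model seldom specifies. A global fit
adds a truncated perturbative series, a polarized gluon and usually
fragmentation functions.

This paper gives a test that needs none of these inputs. We find the quantity
that isolates the mechanism, derive its value for all chirally symmetric
dressings, and show how to measure it to all orders. We work at leading twist
and lowest order in the weak interaction, with exact isospin and with quark
masses neglected against $Q$. Factorization schemes are taken to respect
non-singlet chiral symmetry, as the standard $\overline{\rm MS}$ scheme does.

\section{Theoretical models}

For the proton, write
\begin{equation}
q=u-d,\qquad \bar q=\bar u-\bar d,\qquad q^\pm=q\pm\bar q ,
\end{equation}
and define $\Delta q$, $\Delta\bar q$ and $\Delta q^\pm$ in the same way. Unless
$x$ is shown, a symbol denotes the moment $\int_0^1dx\,x^{N-1}f(x)$. A product
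of moments corresponds to the convolution
$(f\otimes g)(x)=\int_x^1(dz/z)f(z)g(x/z)$. Let
\begin{equation}
\delta=\int_0^1dx\,(\bar d-\bar u),\qquad
\delta_5=\int_0^1dx\,(\Delta\bar u-\Delta\bar d).
\end{equation}
At $N=1$ the Adler and Bjorken sum rules give $q^-=1$ and $\Delta q^+=g_A$.
Hence $q^+=1-2\delta$ and $\Delta q^-=g_A-2\delta_5$.

The left-handed quark field describes quarks of negative helicity and antiquarks
of positive helicity. In a proton of helicity $H/2$, with $H=\pm1$, their
isovector densities are $\ell=(q-H\Delta q)/2$ and
$\bar\ell=(\bar q+H\Delta\bar q)/2$. Thus
\begin{equation}
\ell+\bar\ell={1\over2}\,(q^+-H\Delta q^-),\qquad
\ell-\bar\ell={1\over2}\,(q^--H\Delta q^+). \label{ell}
\end{equation}
These densities transform as a triplet of $SU(2)_L$, so they mix only with each
other under renormalization. By $CP$ invariance, $\ell+\bar\ell$ and
$\ell-\bar\ell$ do not mix. A change of scale or scheme multiplies them by
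factors $E^+(N)$ and $E^-(N)$ that do not depend on $H$. This is the known
relation $\Delta P^\pm=P^\mp$ among non-singlet splitting functions.
\cite{SWV} It follows that
\begin{equation}
\alpha={\Delta q^+\over q^-},\qquad \beta={\Delta q^-\over q^+},\qquad
\chi={\beta\over\alpha}={\Delta q^-\,q^-\over\Delta q^+\,q^+} \label{inv}
\end{equation}
are independent of scale and scheme at every order. Solving for the antiquarks
gives
\begin{equation}
\Delta\bar u-\Delta\bar d={\alpha+\beta\over2}\,(\bar d-\bar u)
+{\alpha-\beta\over2}\,(u-d), \label{solve}
\end{equation}
and for the first moment
\begin{equation}
\chi(1)={g_A-2\delta_5\over g_A(1-2\delta)} . \label{chi1}
\end{equation}

Many models generate the sea by dressing each valence quark separately. The
chiral quark model ($\chi$QM), \cite{EHQ,Song} the instanton model \cite{DK} and
radiative models are of this type. Let $v$ and $\Delta v$ be the isovector
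distributions of the undressed valence quarks. Let $K$, $\bar K$, $\Delta K$ and
$\Delta\bar K$ be the distributions $q$, $\bar q$, $\Delta q$ and
$\Delta\bar q$ inside a dressed up quark of positive helicity. Isospin and parity
then give, at the scale of the model,
\begin{equation}
q=Kv,\quad \bar q=\bar Kv,\quad \Delta q=\Delta K\,\Delta v,\quad
\Delta\bar q=\Delta\bar K\,\Delta v . \label{dress}
\end{equation}
The valence state is arbitrary and may carry orbital angular momentum. Any
isoscalar sea and any gluon distribution may be added.

\medskip\noindent{\bf Result 1.} {\it In a model of the form (\ref{dress}),
$\chi$ depends only on the dressing. Every function of the four nonzero moments
$q^\pm$, $\Delta q^\pm$ that is unchanged by arbitrary factors $E^\pm$ and by
arbitrary changes of $v$ and $\Delta v$ is a function of $\chi$.}
\medskip

Substitution in (\ref{inv}) gives
\begin{equation}
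\chi={(\Delta K-\Delta\bar K)(K-\bar K)\over(\Delta K+\Delta\bar K)(K+\bar K)},
\label{chiK}
\end{equation}
which proves the first statement. For the second, choose $E^\pm=1/q^\pm$. This
takes $(q^+,q^-,\Delta q^+,\Delta q^-)$ to $(1,1,\alpha,\beta)$. Dividing
$\Delta v$ by $\alpha$ then gives $(1,1,1,\chi)$. In particular, the differences
among the valence models compared in Ref.~\cite{Ramsey} drop out of $\chi$.

Call a dressing chirally symmetric if it commutes with the null-plane charges
of $SU(2)_L\times SU(2)_R$. Examples are gluon emission from massless quarks,
the two-flavor 't~Hooft interaction, emission of a degenerate chiral multiplet of
mesons by massless quarks, and any sequence of these, each to any order. Chiral
symmetry may be broken arbitrarily in the valence state itself.

\medskip\noindent{\bf Result 2.} {\it For every chirally symmetric dressing,
$\alpha=\beta=\Delta v/v$ and $\chi=1$ for all $N$. At every $x$ and every scale,
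\begin{equation}
(\Delta\bar u-\Delta\bar d)\otimes(u-\bar u-d+\bar d)=
(\bar d-\bar u)\otimes(\Delta u+\Delta\bar u-\Delta d-\Delta\bar d),
\label{lock}
\end{equation}
and therefore
\begin{equation}
\int_0^1dx\,(\Delta\bar u-\Delta\bar d)=g_A\int_0^1dx\,(\bar d-\bar u).
\label{lock1}
\end{equation}}

An undressed quark of positive helicity is a singlet of $SU(2)_L$, and a
symmetric dressing leaves it a singlet. A triplet operator has zero expectation
value in a singlet state. Hence $\ell=\bar\ell=0$ inside the dressed quark, or
\begin{equation}
\Delta K=K,\qquad \Delta\bar K=-\bar K . \label{KK}
\end{equation}
Equation (\ref{dress}) now gives $\Delta q^\pm=(K\mp\bar K)\Delta v$ and
$q^\mp=(K\mp\bar K)v$. Thus $\alpha=\beta=\Delta v/v$ at the scale of the model,
and so at all scales. Equation (\ref{solve}) becomes
$\Delta\bar u-\Delta\bar d=\alpha\,(\bar d-\bar u)$. Multiplying by $q^-$ gives
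(\ref{lock}), and setting $N=1$ gives (\ref{lock1}).

We refer to (\ref{lock}) as chiral locking. Apart from
$\Delta\bar u-\Delta\bar d$, it contains only unpolarized distributions and the
combination measured by $g_1^p-g_1^n$. The valence difference $q^-(x)$ does not
vanish identically near $x=1$. By Titchmarsh's convolution theorem,
(\ref{lock}) therefore fixes $\Delta\bar u-\Delta\bar d$ uniquely on any interval
$x_0<x<1$ from the other distributions on that interval.

The closest earlier result is $\delta_5=(5/3)\,\delta$, obtained from instantons
\cite{DK} and from Pauli blocking \cite{CS} with $SU(6)$ valence quarks. It is
the case $g_A=5/3$ of (\ref{lock1}). Result 2 shows that the relation does not
depend on the interaction or its strength, that the coefficient is the physical
$g_A$, and how it extends to all $x$ and $Q^2$. With
$\delta=0.118\pm0.012$ \cite{E866} and $g_A=1.275$, it gives
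$\delta_5=0.150\pm0.015$ in place of $0.20$. The error is that of $\delta$ alone.

The $\chi$QM breaks the symmetry of the dressing. With Goldstone bosons only, it
has $\delta_5=0$. Fries, Sch\"afer and Weiss \cite{FSW} showed that interference
between the pion and its partner $\sigma$ polarizes the antiquarks in a
meson cloud. We apply their mechanism to a quark of mass $M$ with the coupling
$-g\bar\psi(\sigma+i\gamma_5\vec\tau\cdot\vec\pi)\psi$ and $m_\pi=0$. As in their
work, the mesons form a chiral multiplet. One valence distribution $v_\pi$, of
unit integral, then describes both the pion and the $\pi$--$\sigma$ transition.

\medskip\noindent{\bf Result 3.} {\it At order $g^2$, with $m_\sigma^2\ge2M^2$
and any common positive form factor for the two mesons,
\begin{equation}
0<\delta_5<g_A\,\delta . \label{bracket}
\end{equation}
The difference $g_A\delta-\delta_5$ stays finite when the form factor is
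removed. For $m_\sigma=2M$,
\begin{equation}
\delta_5=g_A\left[\delta-{g^2\over24\pi^2}\,(4\ln2-1)\right]. \label{closed}
\end{equation}}

Let the meson have momentum fraction $y$ and transverse momentum $k$. For an
incoming quark of positive helicity, the light-front non-flip and flip
amplitudes are $(M,k)$ for the vertex $(1+\gamma_5)/2$ and $((1-y)M,0)$ for
$(1-\gamma_5)/2$, up to a common factor. Their sum $((2-y)M,k)$ describes
$\sigma$ emission, and their difference $(yM,k)$ describes pion emission. The
energy denominators are $A=k^2+y^2M^2$ for the pion and
$B=A+(1-y)m_\sigma^2$ for the $\sigma$. The pion flux and the interference are
\begin{equation}
f_\pi(y)={g^2\over16\pi^2}\int dk^2\,{y\over A},\qquad
f_{\pi\sigma}(y)={g^2\over16\pi^2}\int dk^2\,
{y\,[k^2+y(2-y)M^2]\over AB}.
\end{equation}
The second integrand has the form found in Ref.~\cite{FSW}. Emission of a
$\pi^+$ has isospin weight 2, so $\bar K=-2f_\pi v_\pi$. The coefficient of the
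interference does not depend on the masses. It is fixed by (\ref{KK}) at
$M=m_\sigma=0$, which gives $\Delta\bar K=2f_{\pi\sigma}v_\pi$. To this order
$\int\Delta v\,dx=g_A$, and so
\begin{equation}
\delta=2\int_0^1dy\,f_\pi,\qquad \delta_5=2g_A\int_0^1dy\,f_{\pi\sigma}.
\end{equation}
The ratio of the two integrands is $[A+2y(1-y)M^2]/B$. It lies between 0 and 1
when $m_\sigma^2\ge2M^2$, which proves (\ref{bracket}). Their difference falls as
$1/k^4$ and integrates to
\begin{equation}
f_\pi-f_{\pi\sigma}={g^2\over16\pi^2}\,y\left(1-{2yM^2\over m_\sigma^2}\right)
\ln\left[1+{(1-y)m_\sigma^2\over y^2M^2}\right].
\end{equation}
At $m_\sigma=2M$ this equals $(g^2/16\pi^2)\,y(2-y)\ln[(2-y)/y]$. With $t=1-y$,
one integration by parts gives
\begin{equation}
\int_0^1dt\,(1-t^2)\ln{1+t\over1-t}
={2\over3}\int_0^1dt\left({2\over1+t}-t\right)={4\ln2-1\over3},
\end{equation}
and (\ref{closed}) follows. For a realistic coupling, $g\approx3$, the
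correction is sizable and one loop is only a guide.

Meson--baryon clouds, solitons and exchange effects between different valence
quarks need not have the form (\ref{dress}). For them, and for QCD itself, the
departure from locking obeys a sum rule. Extend the distributions to $-1<x<1$
by $q(-x)=-\bar q(x)$ and $\Delta q(-x)=\Delta\bar q(x)$. Let $O^t(x)$ and
$O_5^t(x)$ be the corresponding vector and axial light-ray operators with flavor
matrix $t$. The null-plane axial charge is $Q_5^t=\int dx\,O_5^t(x)$, and
$\tau^\pm=(\tau_1\pm i\tau_2)/2$.

\medskip\noindent{\bf Result 4.} {\it Suppose that the sum over intermediate
states needs no subtraction, as in the Adler--Weisberger relation. Then
\begin{equation}
\Delta u-\Delta d=g_A\,(u-d)+R(x),\qquad
\Delta\bar u-\Delta\bar d=g_A\,(\bar d-\bar u)+R(-x), \label{sumrule}
\end{equation}
where, for a proton of positive helicity,
\begin{equation}
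R(x)=\sum_{X\ne n}\Big[\langle p|Q_5^{\tau^+}|X\rangle
\langle X|O^{\tau^-}(x)|p\rangle-\langle p|O^{\tau^-}(x)|X\rangle
\langle X|Q_5^{\tau^+}|p\rangle\Big]. \label{R}
\end{equation}
The remainder satisfies $\int_{-1}^1dx\,R=0$ and evolves without mixing with the
nucleon term.}
\medskip

The charge $Q_5^t$ generates chiral rotations of the good components of the quark
field. Their anticommutators contain no quark mass, the gauge link is unaffected,
and there is no non-singlet anomaly. Therefore
\begin{equation}
[Q_5^{\tau^+},O^{\tau^-}(x)]=O_5^{\tau_3}(x).
\end{equation}
Take the proton expectation value and insert a complete set of states $X$. They
have the helicity and the plus and transverse momenta of the proton, but any
mass. The only one-nucleon term is the neutron in the first ordering. It has
$\langle p|Q_5^{\tau^+}|n\rangle=g_A$ and, by isospin,
$\langle n|O^{\tau^-}(x)|p\rangle=q(x)$. The remaining terms are (\ref{R}), which
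proves (\ref{sumrule}).

The integral of $O^{\tau^-}(x)$ is an isospin generator and cannot excite the
nucleon, so $R$ integrates to zero. Finally,
$R(x)\pm R(-x)=\Delta q^\pm(x)-g_Aq^\mp(x)$. Both terms on the right evolve with
the same factor $E^\mp$, which proves the last statement.

The nucleon term alone gives $\alpha=\beta=g_A$, which is a case of locking. Any
violation of (\ref{lock1}) thus comes from transitions to excited states. The
method is that of Adler and Weisberger \cite{AW} in its null-plane form.
\cite{Weinberg,BH} The same commutator appears in soft-pion theorems for
light-ray operators, \cite{KPS} and Koretune used null-plane chiral symmetry to
constrain the unpolarized sea. \cite{Koretune} To our knowledge the sum rule
(\ref{sumrule}) has not been given before.

Table 1 converts the main classes of models into values of $\chi(1)$. These
numbers can be compared with data taken at any $Q^2$.

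\begin{table}
\begin{tabular}{l|cc}
\hline
Model & $\delta_5$ & $\chi(1)$ \cr
\hline\hline
Unpolarized or symmetric polarized sea & 0 & 1.31 \cr
\hline
$\chi$QM with $\sigma$ (Result 3) & 0 to $g_A\delta$ & 1.31 to 1 \cr
\hline
Statistical & $\approx\delta$ & 1.07 \cr
\hline
Any chirally symmetric dressing (Result 2) & $g_A\delta$ & 1 \cr
\hline
Chiral quark soliton & $\approx0.31$ & 0.67 \cr
\hline
\end{tabular}
\caption{The cross ratio (\ref{chi1}) by type of model, for $g_A=1.275$ and
$\delta=0.118$. The statistical and soliton values of $\delta_5$ are those
compiled in Ref.~\cite{Peng}.}
\label{tab:1}
\end{table}

\section{Experiments}

Consider $e^-N\to\nu X$ on a longitudinally polarized nucleon. Let $F_\lambda$ be
the structure function for absorbing a $W^-$ of helicity $\lambda=0,\pm1$, with
the neutron value subtracted from the proton value. Define
\begin{equation}
{\cal E}=F_{-1}+F_{+1},\qquad {\cal O}=F_{-1}-F_{+1},
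\end{equation}
and label the nucleon helicities $H=\pm1$ by $\uparrow$ and $\downarrow$. The
spin averages of ${\cal E}$ and ${\cal O}$ are proportional to $F_1$ and $F_3$.
Their spin differences are proportional to $g_5$ and $g_1$.

\medskip\noindent{\bf Result 5.} {\it To all orders in $\alpha_s$, and without
any model assumption, the moments at any $Q^2$ satisfy
\begin{equation}
{{\cal E}^\downarrow-{\cal E}^\uparrow\over
{\cal E}^\downarrow+{\cal E}^\uparrow}=\alpha,\qquad
{{\cal O}^\downarrow-{\cal O}^\uparrow\over
{\cal O}^\downarrow+{\cal O}^\uparrow}=\beta . \label{meas}
\end{equation}
Chiral locking holds if and only if, for all $x$,
\begin{equation}
({\cal E}^\downarrow\otimes{\cal O}^\uparrow)(x)=
({\cal E}^\uparrow\otimes{\cal O}^\downarrow)(x). \label{null}
\end{equation}}

Classify the forward graphs for an incoming quark by the number of $W$ vertices
on its line.
\begin{itemize}
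\item With none, the graph is the same for all incoming flavors and for both $W$
charges. It cancels between proton and neutron, as do the graphs with an incoming
gluon.
\item With one, the other vertex lies on a closed loop. The graph vanishes because
the charged current has zero flavor trace.
\item With two, the line must be left-handed, since gluon vertices conserve
chirality. By unitarity of the mixing matrix, the flavor factor projects on either
up-type or down-type quarks. Call the two coefficient functions $a_\lambda$ and
$b_\lambda$.
\end{itemize}
The product of $CP$ with the exchange of up-type and down-type quarks preserves
the $W^-$ current and reverses $\lambda$. A $\bar d$ of positive helicity
therefore has the coefficient $a_{-\lambda}$, and a $\bar u$ has $b_{-\lambda}$.
Subtracting the neutron gives
\begin{equation}
F_\lambda=c_\lambda\,\ell-c_{-\lambda}\,\bar\ell,\qquad
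c_\lambda=a_\lambda-b_\lambda . \label{Flam}
\end{equation}
With $C_{\cal E}=c_{-1}+c_{+1}$ and $C_{\cal O}=c_{-1}-c_{+1}$,
Eq.~(\ref{ell}) yields
\begin{equation}
{\cal E}={1\over2}\,C_{\cal E}\,(q^--H\Delta q^+),\qquad
{\cal O}={1\over2}\,C_{\cal O}\,(q^+-H\Delta q^-).
\end{equation}
Both coefficients are nonzero at tree level and independent of $H$, so they
cancel in (\ref{meas}). Also,
\begin{equation}
{\cal E}^\downarrow{\cal O}^\uparrow-{\cal E}^\uparrow{\cal O}^\downarrow
={1\over2}\,C_{\cal E}C_{\cal O}\,\Delta q^+q^+\,(1-\chi), \label{det}
\end{equation}
which proves (\ref{null}).

The equality of polarized and unpolarized non-singlet coefficient functions used
here is known, and has been applied at NLO \cite{SWV,FMR} and NNLO. \cite{BFP}
At three loops, new singlet graphs spoil the corresponding relations for the full
structure functions. \cite{BFP} Those graphs belong to the first class above and
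do not affect (\ref{meas}).

Equation (\ref{null}) is a relation among measured quantities only. It contains
no coupling constant, parton distribution or fragmentation function. At a given
$x$ it uses data at larger $x$, so no extrapolation to small $x$ is needed. A
partial polarization common to the proton and neutron samples multiplies
(\ref{det}) by a constant and does not move its zero. Whatever the outcome,
(\ref{meas}) and (\ref{solve}) give $\Delta\bar u-\Delta\bar d$ from the
unpolarized distributions with no further perturbative error.

A positron beam extends the method to the second generation. Let ${\cal E}_0$
and ${\cal O}_0$ be the $W^-$ minus $W^+$ differences on the isoscalar nucleon
$(p+n)/2$. Graphs of the first class cancel again. Reversing the $W$ charge
exchanges $a_\lambda$ and $b_\lambda$, so (\ref{Flam}) holds with $u-d$ replaced
by $c-s$. Hence
\begin{eqnarray}
\Delta c+\Delta\bar c-\Delta s-\Delta\bar s&=&q^-\,
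{{\cal E}_0^\downarrow-{\cal E}_0^\uparrow\over
{\cal E}^\downarrow+{\cal E}^\uparrow}, \\
\Delta c-\Delta\bar c-\Delta s+\Delta\bar s&=&q^+\,
{{\cal O}_0^\downarrow-{\cal O}_0^\uparrow\over
{\cal O}^\downarrow+{\cal O}^\uparrow}.
\end{eqnarray}
The first line is the combination that Ref.~\cite{Ramsey} proposed to take from
the small structure function $g_3$ in neutrino scattering. Here it is obtained
from leading structure functions and to all orders, up to corrections of order
$m_c^2/Q^2$.

Polarized charged-current scattering on protons and neutrons is part of the
program studied for the Electron-Ion Collider. \cite{EIC} Separating the
$F_\lambda$ at fixed $x$ and $Q^2$ calls for several beam energies, and the
neutron data will need nuclear corrections. We have not estimated the attainable
precision. Since (\ref{lock}) holds at every scale, it can meanwhile be tested
with the distributions extracted from $W$ production at RHIC.

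Published numbers are consistent with locking. The DSSV fit has first moments
$\Delta\bar u=0.036$ and $\Delta\bar d=-0.115$, \cite{DSSV} so that
$\delta_5=0.151$ and $\chi(1)=1.00$. Its uncertainty is several hundredths in
$\delta_5$ and it extrapolates to $x=0$, so the closeness of this agreement should
not be overinterpreted. Lattice QCD gives $\beta(2)$ as the ratio of the isovector
helicity moment to the isovector momentum fraction. Two calculations find
$0.213/0.173=1.23$ \cite{PNDME} and $0.207/0.153=1.35$, \cite{Mainz} with errors
of 10--15\% on each moment. The nucleon term of (\ref{sumrule}) predicts
$g_A=1.275$.

\section{Conclusion}

The cross ratio $\chi$ turns the comparison of sea models into a measurement
that is independent of scale, scheme and perturbative order. It equals one for
every chirally symmetric dressing of the valence quarks. In that case
$\Delta\bar u-\Delta\bar d$ is fixed without parameters by (\ref{lock}), and the
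charged-current data must obey (\ref{null}).

We have not proved that the proton has $\chi=1$, and we have no bound on the
remainder $R$ in QCD. Result 3 shows that it need not be small. The method also
leaves the flavor singlets and the difference between the two generations to
other measurements. A measured value $\chi\ne1$ would exclude all chirally
symmetric dressings at once, and for the first moment its sign would distinguish
the Goldstone boson models from the soliton.

\end{document}
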